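\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\bbar}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title[X-Ray Transform with Non-Hyperbolic Trapping]{X-Ray Transform for
Asymptotically Hyperbolic Manifolds with Non-Hyperbolic Trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the X-ray transform on symmetric tensors of any rank is
injective modulo potentials on asymptotically hyperbolic manifolds of
non-positive curvature whose trapped set need not be hyperbolic. The only
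dynamical assumption is that the vectors which remain for time $T$ near the
geodesics of higher rank have volume $\mc{O}(T^{-\alpha})$ for some
$\alpha>1$. The conclusion is false for $\alpha=1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much trapping is compatible with injectivity of the
geodesic X-ray transform on an asymptotically hyperbolic manifold.

Throughout, $M$ is the interior of a compact connected manifold-with-boundary
$\bbar M$ of dimension $n+1\geq2$, and $\rho$ is a boundary defining function.
The metric $g$ on $M$ is \emph{asymptotically hyperbolic}: $\rho^2g$ is a
smooth metric on $\bbar M$, and $|d\rho|_{\rho^2g}=1$ on $\pl\bbar M$. We write
$\varphi_t$ for the geodesic flow on the unit tangent bundle $\pi:SM\to M$, $X$
for its generator, $\mu$ for the Liouville measure, and
$\gamma_z(t)=\pi(\varphi_tz)$. The \emph{trapped set} $K$ is the compact set of
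vectors with relatively compact orbit. A geodesic is \emph{untrapped} if it
tends to $\pl\bbar M$ in both directions. The X-ray transform of a function $F$
on $SM$ is
\[
IF(\gamma)=\int_\rr F(\dot\gamma(t))\,dt,\qquad \gamma\ \text{untrapped}.
\]
For a symmetric $m$-tensor $f$ one sets $I_mf=I\pi_m^*f$, where
$\pi_m^*f(x,v)=f_x(v,\dots,v)$. If $D$ is the symmetrized covariant derivative,
then $\pi_m^*D=X\pi_{m-1}^*$, so $I_m(Dq)=0$ when $q$ decays. We say that $I_m$
is \emph{s-injective} if
\[
f\in\rho^{1-m}C^\infty(\bbar M;\otimes_S^mT^*\bbar M),\quad I_mf=0
\]
imply that $f=Dq$ with
$q\in\rho^{2-m}C^\infty(\bbar M;\otimes_S^{m-1}T^*\bbar M)$. For $m=0$ the
conclusion means $f=0$.

Graham, Guillarmou, Stefanov and Uhlmann \cite[Theorem 1]{GGSU} proved
s-injectivity when $K$ is empty or a hyperbolic set, for all $m$ in
non-positive curvature and for $m\le1$ in the absence of conjugate points. In
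non-positive curvature we replace hyperbolicity by a much weaker condition.

The \emph{singular set} $\mc S\subset SM$ consists of the vectors whose geodesic
carries a non-zero parallel normal Jacobi field. It is closed and invariant, and
it lies in $K$ because the curvature is negative near infinity. If $K$ is empty
or hyperbolic, then $\mc S=\emptyset$. For an open set $\mc U\subset SM$, put
\[
V_{\mc U}(T):=\mu\big(\{z;\ \varphi_tz\in\mc U\text{ for all }t\in[0,T]\}\big).
\]

\begin{theo}\label{main}
Let $(M,g)$ be an asymptotically hyperbolic manifold of non-positive curvature.
Assume that for some open set $\mc U\supset\mc S$ and some $\alpha>1$,
\begin{equation}\label{H}
V_{\mc U}(T)=\mc O(T^{-\alpha})\quad\text{as }T\to\infty.
\end{equation}
Then $I_m$ is s-injective for every $m\geq0$.
\end{theo}

The non-positively curved case of \cite[Theorem 1]{GGSU} is recovered by taking
$\mc U=\emptyset$. Condition \eqref{H} involves only a neighborhood of $\mc S$,
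so it can be checked without any knowledge of the rest of the trapped set.

\begin{coro}\label{cor}
Let $(M,g)$ be an asymptotically hyperbolic manifold of non-positive curvature.
Then $I_m$ is s-injective for every $m\geq0$ in each of the following cases.
\begin{itemize}
\item[(i)] The escape time from some relatively compact open neighborhood of $K$
is in $L^p$ for some $p>1$.
\item[(ii)] $\mc S$ is tangent to a closed, flat, totally geodesic submanifold
whose components have codimension at least $2$.
\item[(iii)] $\dim M\geq3$ and $\mc S$ is a finite union of periodic orbits.
\item[(iv)] $\dim M=2$ and the curvature has no zero of infinite order. This is
automatic if $g$ is real-analytic on $M$.
\end{itemize}
\end{coro}

Case (ii) allows $\pi_1(M)$ to contain $\mathbb Z^2$. By the flat torus theorem,
such a manifold has no non-positively curved asymptotically hyperbolic metric
with hyperbolic trapped set.

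The range $\alpha>1$ in Theorem~\ref{main} is optimal in every dimension and for
every rank.

\begin{theo}\label{sharp}
For each $n\geq1$ there is an asymptotically hyperbolic manifold of dimension
$n+1$ and non-positive curvature with $V_{\mc U}(T)=\mc O(T^{-1})$ for every
relatively compact $\mc U$, on which the kernel of $I_m$ modulo potential tensors
is infinite-dimensional for every $m\geq0$.
\end{theo}

The example contains a flat slab. The kernel of the X-ray transform on such slabs
is well known, see Ilmavirta-Uhlmann \cite{IlUh}. What matters here is that it
occurs exactly at the threshold.

The study of the X-ray transform under hyperbolic trapping was begun by
Guillarmou \cite{Gu} for compact manifolds with strictly convex boundary, and
\cite{GGSU} builds on his analysis. Lefeuvre \cite{Le1} removed the curvature
assumption of \cite{Gu} on surfaces, keeping hyperbolicity. Without trapping,
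Lehtonen-Railo-Salo \cite{LRS} treat Cartan-Hadamard manifolds, and Paternain
\cite{Pa} has recently proved s-injectivity on all compact simple manifolds and
on non-trapping surfaces with strictly convex boundary. Later work in the
asymptotically hyperbolic setting includes \cite{Ep,EpGr,EMZ}. Two other methods
tolerate some trapping. Layer stripping \cite{UhVa} applies in regions with a
strictly convex foliation. The results of Stefanov-Uhlmann \cite{StUh} for
analytic and generic metrics require every covector to be conormal to an
untrapped geodesic, which on a surface excludes trapping. The size of $\mc S$ is
also the central question in the recent work \cite{Le2,RRW} on ergodicity for
closed surfaces, which we do not use.

In \cite{Gu,GGSU}, hyperbolicity provides a smooth solution of $Xu=\pi_m^*f$, and
the Pestov identity is applied to it. We replace both steps. The first becomes a
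Livsic type theorem with very little regularity. Here $\nabla^H$ denotes the full
horizontal gradient on $SM$, including the component along $X$.

\begin{theo}\label{livsic}
Under the assumptions of Theorem~\ref{main}, let $1<p<\min(\alpha,2)$. If
$F\in C_c^\infty(SM)$ and $IF=0$, then there is a compactly supported
$w\in L^p(SM)$ with $\nabla^Hw\in L^p$ and $Xw=F$.
\end{theo}

To prove this, we use convexity of distance functions to estimate the integral of
$F$ along pseudo-orbits, and obtain $w$ as a limit of minimal actions.
Constructing subsolutions by minimizing an action is a familiar device, see
Ma\~n\'e \cite{Ma} and Lopes-Thieullen \cite{LoTh}. The function $w$ is too rough
for the Pestov identity, which needs horizontal and vertical derivatives in
$L^2$. We use instead the frequency-localized inequalities of Guillemin-Kazhdan
\cite{GuKa} and Paternain-Salo-Uhlmann \cite{PSU}. Paternain-Salo \cite{PaSa} sum
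such inequalities with growing weights. We sum them with bounded weights and get
an estimate which pairs $\nabla^Hu\in L^p$ with $Xu\in L^{p'}$, where
$p'=p/(p-1)$. Truncation in the manner of DiPerna-Lions \cite{DiLi} allows us to
apply it.

We do not obtain a necessary and sufficient condition. It is natural to expect
that in non-positive curvature s-injectivity fails only when $M$ contains an
isometrically immersed product of an interval with a closed $n$-manifold, but we
have not proved this. The sign of the curvature is used in both steps, also for
$m\le1$.

\section{The geodesic flow in non-positive curvature}

In Sections 2 and 3, $(M,g)$ satisfies the assumptions of Theorem~\ref{main},
$p\in(1,\min(\alpha,2))$ is fixed, and all functions are real. Distances in $SM$
refer to the Sasaki metric. For standard facts on Hadamard manifolds we refer to
\cite{Ba}.

\subsection{Notation and comparison with a geodesic}
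The curvature of $g$ and its covariant derivatives are bounded. We take $\rho$ to
be a geodesic defining function. By \cite[Lemma 2.3]{GGSU} and its proof, there
is $\eps_1>0$ such that for $z=(x,v)$ and $t\geq0$,
\begin{equation}\label{end}
\rho(x)\le\eps_1,\ d\rho(v)\le0\quad\Longrightarrow\quad
\rho(\gamma_z(t))\le\min(1,Ce^{-t})\rho(x).
\end{equation}

Fix $F\in C_c^\infty(SM)$ with $IF=0$. Let $\Omega=\{\rho>\eps_0\}$, where
$\eps_0<\eps_1$ is so small that $\pi(\supp F)$ has distance greater than $2$
from $M\setminus\Omega$. Let $d_0=\max_M d(\cdot,M\setminus\Omega)$. By
\eqref{end}, the times which a geodesic spends in $\Omega$ form an interval.
Hence for every geodesic $\gamma$,
\begin{equation}\label{zero}
\int_{s_0}^{s_1}F(\dot\gamma(s))\,ds=0\qquad\text{if }
\gamma(s_0),\gamma(s_1)\notin\Omega .
\end{equation}
Set $\tau_\pm(z)=\inf\{t\geq0;\ \gamma_z(\pm t)\notin\Omega\}$. Note that both
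times are $0$ if $\pi(z)\notin\Omega$. We call $z$ \emph{escaping} if both are
finite, and in that case we put
\[
u_F(z):=\int_{-\tau_-(z)}^0F(\varphi_tz)\,dt
=-\int_0^{\tau_+(z)}F(\varphi_tz)\,dt .
\]

We lift all these objects to the universal cover $\til M$ without changing
notation. A \emph{line} is a complete unit speed geodesic $\gamma$ in $\til M$.
Let $r_\gamma(x)=d(x,\gamma)$, and let $\gamma(s_\gamma(x))$ be the point of
$\gamma$ nearest to $x$. Then $r_\gamma$ is convex, $r_\gamma^2$ is smooth, and
$s_\gamma$ is smooth and $1$-Lipschitz.

For a curve $c(t)=(x(t),v(t))$ of class $W^{1,2}$ in $SM$ or $S\til M$, we always
write
\[
b=\dot x-v,\qquad e=\nabla_tv .
\]
Thus $c$ is an orbit when $b=e=0$. We call $c$ \emph{horizontal} if $e=0$.
Constants $C$ may depend on $g,\mc U,p,F,\Omega$, but not on the vectors, curves
and lines under discussion.

\begin{lemm}\label{compare}
There is $\delta_1>0$ with the following property. Let $c:J=[t_0,t_1]\to S\til M$
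with $t_1-t_0\geq1$, let $\gamma$ be a line, and suppose that for all $t\in J$
\[
\beta(t):=\sup_{J_t}r_\gamma(x)+\int_{J_t}(|b|+|e|)\le\delta_1,
\qquad J_t:=J\cap[t-1,t+1].
\]
Then $\gamma$ can be oriented so that $s(t)=s_\gamma(x(t))$ satisfies
$d(c(t),\dot\gamma(s(t)))\le C\beta(t)$, $|\dot s-1|\le C\beta+|b|$, and
\[
\Big|\int_JF(c(t))\,dt-\int_{s(t_0)}^{s(t_1)}F(\dot\gamma(s))\,ds\Big|
\le C\int_J\beta\,dt.
\]
\end{lemm}

\begin{proof}
By Gronwall's inequality, the orbit through $c(t)$ stays within $C\beta(t)$ of
$c$ on $J_t$. It projects to a geodesic segment of length between $1$ and $2$
lying within $C\beta(t)$ of $\gamma$. Such a segment depends in a uniformly
Lipschitz way on its endpoints, so $c(t)$ is within $C\beta(t)$ of
$\pm\dot\gamma(s(t))$. For small $\delta_1$ the sign is constant by continuity,
and we choose the orientation which makes it $+$. Then
$ds_\gamma(v)=1+\mc O(\beta)$, which gives the bound on
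$\dot s=ds_\gamma(v+b)$. For the last claim, substitute $s=s(t)$ in the second
integral and use $\int_J|b|\le\int_J\beta$.
\end{proof}

\subsection{Contraction away from the singular set}
For $\mc R\subset SM$ and $t\in\rr$, put
$\Psi_{\mc R}(z,t)=\int_0^t\mathbf 1_{\mc R}(\varphi_sz)\,ds$. The next lemma is
a form of the classical principle that the flow behaves hyperbolically away from
$\mc S$, see \cite{Eb,BCFT}.

\begin{lemm}\label{contract}
For each compact $\mc R\subset SM\setminus\mc S$ there is $\nu>0$ with the
following property. If $\gamma$ is a line, $z\in S\til M$, and
$r(t)=r_\gamma(\gamma_z(t))$ is non-increasing as $t$ moves from $t_0$ to $t_1$,
then
\[
\sinh r(t_1)\le2e^{-\nu|\Psi_{\mc R}(z,t_1)-\Psi_{\mc R}(z,t_0)|}\sinh r(t_0).
\]
\end{lemm}

\begin{proof}
Replacing $\mc R$ by $\mc R\cup(-\mc R)$, we may assume $t_0<t_1$. We claim that
there is $a\geq1$ such that, if $z$ lies over $\mc R$ and $r$ is non-increasing
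on $[-a,a]$, then
\begin{equation}\label{window}
r(-a)\geq r(a)+\delta/2,\qquad\delta:=\min(r(a),1).
\end{equation}
Suppose that \eqref{window} fails, so that $\delta>0$. Move the points
$\gamma_z(\pm a)$ a distance $\delta$ towards $\gamma$, and join the new points
by a geodesic $\gamma^*:[-a,a]\to\til M$. By convexity,
$d(\gamma^*(t),\gamma_z(t))\le\delta$ and
$r_\gamma(\gamma^*(t))\le r(-a)-\delta<r(a)-\delta/2$. Hence $\gamma^*$ has
distance at least $\delta/2$ from $\gamma_z([-a,a])$.

If this happens for a sequence $a\to\infty$, we may assume after deck
transformations that $z$ converges to a vector $z_\infty$ over $\mc R$, and that
$\delta$ converges. If $\lim\delta>0$, a subsequence of the $\gamma^*$ converges
to a line parallel to $\gamma_{z_\infty}$ and distinct from it. The two lines
bound a flat strip. If $\delta\to0$, a subsequence of the fields
$\delta^{-1}\exp_{\gamma_z(t)}^{-1}\gamma^*(t)$ converges to a Jacobi field along
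$\gamma_{z_\infty}$ of length at most $1$, whose normal part has length at least
$1/2$. A bounded Jacobi field in non-positive curvature is parallel. In both
cases $z_\infty$ lies over $\mc S$, a contradiction.

Inequality \eqref{window} implies $\sinh r(a)\le\frac23\sinh r(-a)$. Let $\Psi$
be the time spent over $\mc R$ during $[t_0,t_1]$. A maximal $2a$-separated set
of times in $[t_0+a,t_1-a]$ at which the orbit is over $\mc R$ has at least
$(\Psi-2a)/4a$ elements. Each gains a factor $2/3$, and the lemma follows.
\end{proof}

The set $\mc U_1=\{z;\ \varphi_tz\in\mc U\text{ for }0\le t\le1\}$ is an open
neighborhood of $\mc S$. From now on $\mc R:=S\bbar\Omega\setminus\mc U_1$. We
let $\mc R'$ be the closed $\eta$-neighborhood of $\mc R$, with $\eta>0$ so small
that $\mc R'\cap\mc S=\emptyset$. Fix $\nu$ as in Lemma~\ref{contract} for
$\mc R'$. It also works for $\mc R$. Define
\[
\sigma(z):=1+\int_{-\tau_-(z)}^{\tau_+(z)}e^{-\nu|\Psi_{\mc R}(z,t)|}\,dt
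\ \in[1,\infty],
\]
and define $\sigma'\le\sigma$ in the same way with $\mc R'$. These are Borel
functions, equal to $1$ outside $S\Omega$. The next lemma is the only place where
\eqref{H} is used.

\begin{lemm}\label{Lp}
$\sigma\in L^p_{\rm loc}(SM)$.
\end{lemm}

\begin{proof}
For $z\in S\Omega$ and an integer $j\geq1$, let
$t_j(z)=\sup\{t\le\tau_+(z);\ \Psi_{\mc R}(z,t)<j\}$. Suppose $t_j(z)>T\geq2j$,
and divide $[0,T]$ into $j$ equal intervals. During one of them, say $[a,a']$,
the orbit spends time less than $1$ in $\mc R$. Then $\varphi_tz\in\mc U$ for all
$t\in[a+1,a']$, since otherwise the orbit would lie in $\mc R$ throughout
$[t-1,t]$. As the flow preserves $\mu$,
\[
\mu(t_j>T)\le jV_{\mc U\cap S\Omega}(T/j-1)\le Cj^{1+\alpha}T^{-\alpha}.
\]
The resulting bound is trivial for $T<2j$. Thus
$\|t_j\|_{L^p(S\Omega)}\le Cj^2$. The integral over $[0,\tau_+]$ in the
definition of $\sigma$ is at most $\sum_je^{-\nu(j-1)}t_j$, so it is in $L^p$.
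Negative times are treated in the same way.
\end{proof}

The following approximation spares us any discussion of the measure of $K$.

\begin{lemm}\label{approx}
Every $z$ with $\sigma(z)<\infty$ is a limit of escaping vectors $z'$ with
$\sigma'(z')\le C\sigma(z)$.
\end{lemm}

\begin{proof}
Assume that $z=(x,v)\in S\til M$ is not escaping, and write
$\Psi(t)=\Psi_{\mc R}(z,t)$. Call a sign $\pm$ \emph{trapped} if
$\tau_\pm(z)=\infty$. For such a sign, $|\Psi(\pm R)|\to\infty$ as $R\to\infty$,
because $\sigma(z)<\infty$.

For large $R$ put $R_\pm=\min(R,\tau_\pm(z))$. Let $y_\pm\notin\Omega$ be a point
nearest to $\gamma_z(\pm R_\pm)$, let $\gamma$ be the line from $y_-$ to $y_+$,
and set $r(t)=r_\gamma(\gamma_z(t))$. Then $r(\pm R_\pm)\le d_0$, and
$r(\pm R_\pm)=0$ for a sign which is not trapped. The convex function $r$ is
non-increasing from one of the endpoints of $[-R_-,R_+]$ to any given $t$ in this
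interval. So Lemma~\ref{contract} gives
\begin{equation}\label{rsmall}
r(t)\le C\max_{\pm\ \rm trapped}e^{-\nu|\Psi(\pm R)-\Psi(t)|}.
\end{equation}
Let $z_R=\dot\gamma(s_\gamma(x))$. By \eqref{rsmall}, $\pi(z_R)\to x$. The
directions from $\pi(z_R)$ to $y_\pm$ tend to $\pm v$. Hence for large $R$ the
point $\pi(z_R)$ lies between $y_-$ and $y_+$, and $z_R\to z$. In particular
$z_R$ is escaping, with $\tau_\pm(z_R)\le R_\pm+d_0+1$.

For a large constant $j$, let $J_R$ be the set of $t\in[-R_-,R_+]$ with
$|\Psi(\pm R)-\Psi(t)|\geq j$ for each trapped sign. For large $R$ this is an
interval of length at least $1$ containing $0$, and $r\le Ce^{-\nu j}$ on it. By
Lemma~\ref{compare}, $s(t)=s_\gamma(\gamma_z(t))$ is increasing on $J_R$, and
$\varphi_tz$ is within $Ce^{-\nu j}$ of $\dot\gamma(s(t))$. The triangle
inequality gives $|s(t)-s(0)-t|\le r(0)+r(t)$. We can therefore fix $j$,
independently of $z$ and $R$, so that $d(\varphi_tz,\varphi_tz_R)\le\eta$ on
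$J_R$. Then $|\Psi_{\mc R'}(z_R,t)|\geq|\Psi(t)|-j$ on all of $[-R_-,R_+]$, and
$\sigma'(z_R)\le e^{\nu j}\sigma(z)+2d_0+2$.
\end{proof}

\begin{lemm}\label{ray}
Let $z\in S\til M$ be escaping with $\sigma'(z)\le L$. Let $\gamma$ be a line
through $y_+=\gamma_z(\tau_+(z))$, and $r(t)=r_\gamma(\gamma_z(t))$. Then $r$ is
non-increasing on $[0,\tau_+(z)]$, and
\begin{equation}\label{tail}
\int_0^{\tau_+(z)}\sinh r\,dt\le2L\sinh r(0),\qquad
-\dot r(0)\geq\frac{\tanh r(0)}{4L}\quad\text{if }r(0)>0 .
\end{equation}
The same holds in backward time. Moreover $|u_F(z)|\le CL$.
\end{lemm}

\begin{proof}
Monotonicity follows from convexity, and the first inequality from
Lemma~\ref{contract}. The convex function $\sinh r$ vanishes at $\tau_+$ and lies
above its tangent at $0$. Its integral is therefore at least
$\sinh^2r(0)/(2|\dot r(0)|\cosh r(0))$, which gives the second inequality.

To bound $u_F(z)$, choose $\gamma$ to pass also through a point $y\notin\Omega$
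within $d_0$ of $\pi(z)$. Then $\int_0^{\tau_+}r\le CL$, so $r\le\delta_1$ on
$[t_0,\tau_+]$ for some $t_0\le CL$. We may assume $\tau_+\geq t_0+1$. By
Lemma~\ref{compare} on $[t_0,\tau_+]$, $-u_F(z)$ differs by $\mc O(L)$ from the
integral of $F(\dot\gamma)$ from $s_0=s_\gamma(\gamma_z(t_0))$ to
$s_\gamma(y_+)$. By \eqref{zero} the upper limit can be replaced by
$s_\gamma(y)$, and $|s_0-s_\gamma(y)|\le t_0+d_0$.
\end{proof}

\subsection{Integrals along pseudo-orbits}

\begin{lemm}\label{piece}
Let $c:[0,\ell]\to SM$ be of class $W^{1,2}$ with escaping endpoints. If $\ell$,
$\sigma'(c(0))$ and $\sigma'(c(\ell))$ are at most $L$, then
\[
\Big|u_F(c(0))+\int_0^\ell F(c)\,dt-u_F(c(\ell))\Big|
\le CL^{3/2}\big(\|b\|_{L^2}+L\|e\|_{L^2}\big).
\]
\end{lemm}

\begin{proof}
Put $\delta=L^{1/2}(\|b\|_{L^2}+L\|e\|_{L^2})$, so that the claimed bound is
$CL\delta$. The left side is at most $CL$ by Lemma~\ref{ray}, so we may assume
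that $\delta$ is smaller than a fixed constant. Note that
$\int(|b|+|e|)\le\delta$.

Lift $c$ to $S\til M$ and extend it by the flow to
$J=[-\tau_-(c(0)),\ell+\tau_+(c(\ell))]$. We must estimate $\int_JF(c)$. The
endpoints of the extended curve project to points $y_\pm\notin\Omega$. If
$|J|<1$, the projected curve has length less than $2$ and $F(c)=0$. So let
$|J|\geq1$, and let $\gamma$ be a line through $y_-$ and $y_+$.

The function $h=(1+r_\gamma^2)^{1/2}$ is smooth, and
\[
|dh|\le\min(r_\gamma,1),\qquad
(1+r_\gamma^2)^{-3/2}dr_\gamma^{\otimes2}\le\nabla^2h\le Cg .
\]
The upper bound follows from Hessian comparison, the curvature being bounded
below. Along $c$, put $r=r_\gamma(x)$, $\hat r=\min(r,1)$, $\lambda=dh(v)$ and
$Q=\nabla^2h(v,v)\geq0$. The Cauchy-Schwarz inequality for $\nabla^2h$ gives
\[
\dot\lambda=\nabla^2h(v+b,v)+dh(e)\geq\tfrac12Q-C|b|^2-\hat r|e| .
\]
By \eqref{tail}, $\lambda(\ell)\le-\hat r(\ell)^2/CL$ and
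$\lambda(0)\geq\hat r(0)^2/CL$. Let $r_*=\max_{[0,\ell]}\hat r$. Integrating and
multiplying by $L$, we obtain
\[
\hat r(0)^2+L\int_0^\ell Q\,dt\le C(\delta^2+r_*\delta).
\]
On the other hand $|d\hat r/dt|\le C\sqrt Q+|b|$ almost everywhere. Hence
$r_*^2\le C(\delta^2+r_*\delta)$, that is, $r_*\le C\delta$. As $\delta$ is
small, $r\le C\delta$ on $[0,\ell]$.

By Lemma~\ref{ray}, on each of the two added rays $r$ is monotone, is bounded by
$C\delta$, and has integral at most $CL\delta$. So Lemma~\ref{compare} applies on
$J$, with $\int_J\beta\le CL\delta$. The integral along $\gamma$ appearing there
vanishes by \eqref{zero}.
\end{proof}

\begin{prop}\label{pseudo}
There is $C_0$ such that every horizontal curve $c:[0,T]\to SM$ of class
$W^{1,p'}$ with endpoints outside $S\Omega$ satisfies
\[
\Big|\int_0^TF(c)\,dt\Big|\le C_0\|\sigma\circ c\|_{L^p}\|b\|_{L^{p'}} .
\]
\end{prop}

\begin{proof}
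If $T<1$ and $c$ meets $\supp F$, then $\int|b|\geq1$, and the claim follows from
$\sigma\geq1$ and H\"older's inequality. So let $T\geq1$.

Call a closed dyadic subinterval $J$ of $[0,T]$ \emph{good} if
$\sigma(c(t))\le|J|$ for some $t\in J$. The interval $[0,T]$ is good, since
$\sigma(c(0))=1$. Starting from it, bisect an interval whenever both of its
halves are good. Good intervals have length at least $1$, so the process ends
with consecutive intervals $J_1,\dots,J_k$ of lengths $\ell_i\geq1$. Each $J_i$
contains a point $t_i$ with $\sigma(c(t_i))\le\ell_i$, and has a half on which
$\sigma\circ c>\ell_i/2$. Therefore
\begin{equation}\label{CZ}
\sum_{i=1}^k\ell_i^{p+1}\le2^{p+1}\int_0^T\sigma(c)^p\,dt .
\end{equation}
Put $t_0=0$, $t_{k+1}=T$ and $\ell_0=\ell_{k+1}=1$. Then
$t_{i+1}-t_i\le L_i:=\ell_i+\ell_{i+1}$.

By Lemma~\ref{approx}, $c$ is a limit in $W^{1,2}$ of curves with the same
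endpoints whose value at each $t_i$ is escaping with $\sigma'\le C\ell_i$. Apply
Lemma~\ref{piece} to these curves on each $[t_i,t_{i+1}]$ and add. The terms
$u_F$ cancel, since $u_F=0$ at the two endpoints. In the limit the terms with $e$
disappear, and we get
\[
\Big|\int_0^TF(c)\,dt\Big|\le C\sum_{i=0}^kL_i^{3/2}\|b\|_{L^2(t_i,t_{i+1})}
\le C\sum_{i=0}^kL_i^{1+1/p}\|b\|_{L^{p'}(t_i,t_{i+1})} .
\]
H\"older's inequality and \eqref{CZ} finish the proof.
\end{proof}

\section{Transport equation and X-ray transform}

\subsection{Solutions with horizontal gradient in $L^p$}

\begin{proof}[Proof of Theorem~\ref{livsic}]
For $0<\eps<1$, define the action of a horizontal $W^{1,p'}$ curve
$c:[0,T]\to SM$, $T\geq0$, by
\[
A_\eps(c)=\int_0^T\Big(F(c)+C_0\eps\big(\sigma(c)^p+|b/\eps|^{p'}\big)\Big)\,dt .
\]
By Proposition~\ref{pseudo} and Young's inequality, $A_\eps(c)\geq0$ if both
endpoints lie outside $S\Omega$. Let $w_\eps(z)$ be the infimum of $A_\eps$ over
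the curves which start outside $S\Omega$ and end at $z$. Then $w_\eps=0$ outside
$S\Omega$. The sets $\{w_\eps<a\}$ are continuous images of Borel subsets of a
Polish space of curves, so $w_\eps$ is Lebesgue measurable
\cite[Theorem 21.10]{Ke}.

Each point of $\bbar\Omega$ has a neighborhood $O$ which is carried out of
$\bbar\Omega$ by the time-one flow of some compactly supported vector field on
$M$. Let $Y$ be the horizontal lift of this field, and $\psi_t$ the flow of $Y$.
Let $z\in SO$. The curve $t\mapsto\psi_{1-t}z$ is a competitor for $w_\eps(z)$,
and any competitor followed by $t\mapsto\psi_tz$ has non-negative action. Thus
\[
|w_\eps(z)|\le C_\eps\int_0^1\sigma(\psi_tz)^p\,dt,
\]
and $w_\eps\in L^1(SM)$ by Lemma~\ref{Lp}.

Let $B$ be a smooth, compactly supported, horizontal vector field on $SM$. The
integral curves of $X+\eps B$ are horizontal with $|b|=\eps|B|$. Along them,
$w_\eps$ increases by at most the action. Dividing by the elapsed time and
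letting it tend to $0$, we find that in the sense of distributions
\begin{equation}\label{sub}
(X+\eps B)w_\eps\le F+C_0\eps(\sigma^p+|B|^{p'}).
\end{equation}
Test this with a fixed $\chi\in C_c^\infty(SM;[0,1])$ equal to $1$ near
$S\bbar\Omega$. Since $\dive X=0$, we get
\begin{equation}\label{test}
-\eps\int w_\eps\dive B\,d\mu\le\int F\,d\mu
+C\eps\big(1+\|B\|_{L^{p'}}^{p'}\big).
\end{equation}
Taking $B=0$ and $\eps\to0$ gives $\int F\,d\mu\geq0$. The same applies to $-F$,
so $\int F\,d\mu=0$. Now \eqref{test}, for all $B$ with $\|B\|_{L^{p'}}\le1$,
says that $\|\nabla^Hw_\eps\|_{L^p}\le C$ uniformly in $\eps$. Almost everywhere
on $SO$ we have $w_\eps=-\int_0^1(Yw_\eps)\circ\psi_t\,dt$, so
$\|w_\eps\|_{L^p}\le C$ as well.

Let $w$ be a weak limit in $L^p$ along a sequence $\eps\to0$. It is supported in
$S\bbar\Omega$ and $\nabla^Hw\in L^p$. By \eqref{sub} with $B=0$, the function
$F-Xw$ is non-negative. Its integral is zero, so $Xw=F$.
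\end{proof}

\begin{lemm}\label{smooth}
For $w$ as in Theorem~\ref{livsic}, there are $w^i\in C_c^\infty(SM)$ such that
$w^i\to w$ in $L^p$, $\nabla^Hw^i$ is bounded in $L^p$, and $Xw^i\to F$ in
$L^{p'}$.
\end{lemm}

\begin{proof}
Recall Friedrichs' lemma \cite{Fr}. Let $h\in L^r$ have compact support,
$1\le r<\infty$, and let $h_\delta$ be its regularization by a partition of unity
and convolution in charts. Then $Yh_\delta\to Yh$ in $L^r$ for every smooth
vector field $Y$ with $Yh\in L^r$. In particular the chain rule holds for such
$Y$.

Let $\theta\in C_c^\infty(\rr)$ satisfy $\theta(s)=s$ near $0$, and put
$h^R=R\theta(w/R)$. As $R\to\infty$, $h^R\to w$ in $L^p$,
$\nabla^Hh^R=\theta'(w/R)\nabla^Hw$ stays bounded in $L^p$, and
$Xh^R=\theta'(w/R)F\to F$ in $L^{p'}$. Each $h^R$ is bounded with compact
support. So Friedrichs' lemma applies to it with $r=p'$ for $X$, and with $r=p$
for all horizontal fields. A diagonal sequence has the required properties.
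\end{proof}

\subsection{An energy inequality}
Expand $u\in C_c^\infty(SM)$ as $\sum_{k\geq0}u_k$, where $u_k$ is a spherical
harmonic of degree $k$ in each fiber. We write $P_{<m}$, $P_{\le m}$ and $P_{>m}$
for the corresponding projections, which are bounded on every $L^r(SM)$. One has
$X=X_++X_-$, where $X_\pm$ changes the degree by $\pm1$. In non-positive
curvature, \cite[Lemma 5.1]{PSU} gives, with $L^2$ norms and in all dimensions,
\begin{equation}\label{beurling}
\|X_-u_k\|^2\le\Lambda_k\|X_+u_k\|^2,\qquad \Lambda_1=2,\quad
\Lambda_k=1+\frac1{(k+1)^2(2k-1)}\ \ (k\geq2).
\end{equation}
This is a consequence of the Pestov identity, so it holds for compactly supported
functions on non-compact manifolds, as in \cite{LRS}. Of course $X_-u_0=0$.

\begin{prop}\label{energy}
For $m\geq0$ and $u\in C_c^\infty(SM)$,
\[
\|P_{\le m}Xu-XP_{<m}u\|_{L^2}^2
\le C_{n,p}\,\|P_{>m}Xu\|_{L^{p'}}\|\nabla^Hu\|_{L^p}.
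\]
\end{prop}

\begin{proof}
Let $N$ be the operator which multiplies $u_k$ by $k$. Set
\[
\omega_k=\frac k{k+1},\qquad \mc Au=N(N+1)^{-1}(X_+-X_-)u .
\]
On each fiber $N=(\Delta+\frac{(n-1)^2}4)^{1/2}-\frac{n-1}2$, where $\Delta\geq0$
is the Laplacian of $\mathbb S^n$. Thus $N$ is a pseudodifferential operator of
order $1$ on $\mathbb S^n$, and $N(N+1)^{-1}$ has order $0$. Let $H_i$ be the
horizontal lifts of a local orthonormal frame, so that $X=\sum_iv^iH_i$. Parallel
transport is an isometry between fibers, so the $H_i$ commute with $N$. Hence
\[
X_+-X_-=[N,X]=\sum_i[N,v^i]H_i .
\]
The commutators $[N,v^i]$ also have order $0$, and operators of order $0$ are
bounded on $L^p(\mathbb S^n)$, see \cite[Chapters XI, XII]{Ta}. It follows that
$\|\mc Au\|_{L^p}\le C_{n,p}\|\nabla^Hu\|_{L^p}$.

The components of degree $k$ of $Xu$ and $\mc Au$ are $X_+u_{k-1}+X_-u_{k+1}$ and
$\omega_k(X_+u_{k-1}-X_-u_{k+1})$. Therefore
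\begin{align*}
\langle P_{>m}Xu,\mc Au\rangle
&=\sum_{k>m}\omega_k\big(\|X_+u_{k-1}\|^2-\|X_-u_{k+1}\|^2\big)\\
&=\omega_{m+1}\|X_+u_m\|^2+\omega_{m+2}\|X_+u_{m+1}\|^2\\
&\qquad+\sum_{k\geq m+2}\big(\omega_{k+1}\|X_+u_k\|^2
-\omega_{k-1}\|X_-u_k\|^2\big).
\end{align*}
For $k\geq2$ we have
$\omega_{k+1}/\omega_{k-1}=1+\frac2{(k-1)(k+2)}\geq\Lambda_k$, so the last sum is
non-negative. Using \eqref{beurling} again,
\[
\|X_-u_m\|^2+\|X_-u_{m+1}\|^2\le4\langle P_{>m}Xu,\mc Au\rangle .
\]
Finally, $P_{\le m}Xu-XP_{<m}u$ is the orthogonal sum $X_-u_m+X_-u_{m+1}$.
\end{proof}

\subsection{Injectivity on tensors}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f\in\rho^{1-m}C^\infty(\bbar M;\otimes_S^mT^*\bbar M)$ with $I_mf=0$. By
\cite[Proposition 3.15]{GGSU}, which holds on every asymptotically hyperbolic
manifold, there is
$q_0\in\rho^{2-m}C^\infty(\bbar M;\otimes_S^{m-1}T^*\bbar M)$ such that $f-Dq_0$
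vanishes to infinite order at $\pl\bbar M$. For $m=0$ this holds for $f$ itself.
Since $I_m(Dq_0)=0$, we may assume that $f$ vanishes to infinite order.

Define $u_\infty(z)=-\int_0^\infty\pi_m^*f(\varphi_tz)\,dt$ on the open set of
vectors whose forward geodesic tends to $\pl\bbar M$, and
$u_\infty(z)=\int_{-\infty}^0\pi_m^*f(\varphi_tz)\,dt$ on the corresponding set
for backward time. The definitions agree on the overlap, and by \eqref{end} the
two sets cover $\{\rho<\eps_1\}$. Each derivative of $\varphi_t$ grows at most
exponentially in $t$. Together with \eqref{end}, this shows that $u_\infty$ is
smooth on $\{\rho<\eps_1\}$, and that it and all its covariant derivatives are
$\mc O(\rho^\infty)$. Clearly $Xu_\infty=\pi_m^*f$.

Let $\chi\in C^\infty(M)$ be supported in $\{\rho<\eps_1\}$ and equal to $1$ near
$\pl\bbar M$. Then
\[
F:=\pi_m^*f-X(\chi u_\infty)\in C_c^\infty(SM),\qquad IF=0 .
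\]
Take $w$ from Theorem~\ref{livsic} and put $u=w+\chi u_\infty$. By
Lemma~\ref{smooth}, and by cutting off the rapidly decaying function
$\chi u_\infty$ near infinity, we find $u^i\in C_c^\infty(SM)$ with
\[
u^i\to u\ \text{ in }L^p,\qquad\sup_i\|\nabla^Hu^i\|_{L^p}<\infty,\qquad
Xu^i\to\pi_m^*f\ \text{ in }L^{p'} .
\]
Since $P_{>m}\pi_m^*f=0$, Proposition~\ref{energy} shows that
$P_{\le m}Xu^i-XP_{<m}u^i\to0$ in $L^2$. In the limit,
\[
\pi_m^*f=XP_{<m}u
\]
in the sense of distributions. For $m=0$ this says that $f=0$.

For $m\geq1$, the part of $P_{<m}u$ with parity $(-1)^{m-1}$ in $v$ has the form
$\pi_{m-1}^*q$ for a symmetric tensor $q\in L^p$. As $X$ reverses parity, $Dq=f$.
The operator $D$ has injective principal symbol, so $q$ is smooth on $M$. Near
$\pl\bbar M$ we have $u=u_\infty$, so $q$ and all its covariant derivatives are
$\mc O(\rho^\infty)$. Thus $q$ extends smoothly to $\bbar M$ and vanishes to
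infinite order at the boundary.
\end{proof}

\section{Escape from the singular set and sharpness}

\subsection{Flats and degenerate closed geodesics}

\begin{lemm}\label{flat}
Let $E$ be an $l$-dimensional flat in a Hadamard manifold of dimension $n+1$ with
bounded curvature, and let $a>0$. For every point $x$ and $T\geq1$, the
directions at $x$ whose geodesic stays within distance $a$ of $E$ during $[0,T]$
have measure at most $C_aT^{l-n-1}$.
\end{lemm}

\begin{proof}
Let $A$ be this set of directions. The cone of radius $T$ over $A$ has Euclidean
volume $|A|T^{n+1}/(n+1)$, and $\exp_x$ does not decrease volume. The image of
the cone lies in the $a$-neighborhood of a ball of radius $T$ in $E$, and this
neighborhood has volume at most $C_aT^l$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (i), \eqref{H} holds with $\alpha=p$ by Chebyshev's inequality.

In cases (ii) and (iii), let $\mc U$ be a small neighborhood of the unit tangent
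bundle of the submanifold, or of the periodic orbits. Every orbit segment in
$\mc U$ then lifts to a geodesic lying within distance $1$ of a single flat,
taken from a locally finite family of flats of dimension $l\le n-1$. By
Lemma~\ref{flat}, \eqref{H} holds with $\alpha=2$.

In case (iv), $\mc S$ consists of the orbits along which the Gauss curvature
$\kappa$ vanishes. Let $z\in\mc S$. Choose coordinates $(s,y)$ near $\pi(z)$ such
that $\pl_y$ is transverse to $z$ and $\pl_y^k\kappa\neq0$ for some $k$. By
Rolle's theorem, each short curve $\{s={\rm const}\}$ contains at most $k$ zeros
of $\kappa$. Two distinct short geodesic arcs meet at most once, so a small flow
box around $z$ contains at most $k$ orbit arcs of $\mc S$. By compactness,
$\mc S$ is a finite union of periodic orbits. It remains to prove \eqref{H} for a
small neighborhood $\mc U$ of one of them.

In Fermi coordinates along a lift, $g=dy^2+G^2ds^2$ with $G_{yy}=-\kappa G$,
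$G(s,0)=1$ and $G_y(s,0)=0$. Geodesics satisfy $\ddot y=GG_y\dot s^2$, and
$yG_y\geq0$. Now let $k$ be minimal with $\pl_y^k\kappa(\cdot,0)\not\equiv0$. For
small $y$, and for $s$ in some interval and its translates by the period, we have
$|\kappa|\geq|y|^k/C$ and thus $|G_y|\geq|y|^{k+1}/C$.

Suppose that an orbit stays in $\mc U$ during $[0,T]$, with $T$ large. Then
$r=|y|$ is convex, $r\le1$, and $\frac12\le|\dot s|\le2$. By convexity,
$|\dot r|\le4/T$ on $[T/4,3T/4]$, so $\dot r$ increases by at most $8/T$ there.
If $r\geq\delta$ on an interval of length $T/8$, then $\dot r$ increases on it by
at least $T\delta^{k+1}/C$. Hence each of $[T/4,3T/8]$ and $[5T/8,3T/4]$ contains
a time at which $r\le CT^{-2/(k+1)}$. By convexity again, at time $T/2$ we have
\[
|y|\le CT^{-2/(k+1)},\qquad|\dot y|\le4/T .
\]
Since the flow preserves $\mu$, \eqref{H} holds with $\alpha=1+2/(k+1)$.
\end{proof}

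\subsection{Failure at the critical exponent}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose a smooth, even, convex function $\phi$ on $\rr$ with $\phi=1$ on $[-1,1]$
and $\phi(r)=2e^{|r|-2}$ for $|r|\geq2$. On $M=\rr_r\times(\rr/\mathbb Z)^n_y$
put
\[
g=dr^2+\phi(r)^2|dy|^2 .
\]
This metric is asymptotically hyperbolic, with $\rho=e^{-|r|}$ near infinity. Its
sectional curvatures are convex combinations of $-\phi''/\phi$ and
$-(\phi'/\phi)^2$, so they are non-positive. Lemma~\ref{flat}, applied to the
lift of $\{r=0\}$, gives $V_{\mc U}(T)=\mc O(T^{-1})$ for relatively compact
$\mc U$.

Let $f=a(r)\,dy_1^{\otimes m}$, where $a\in C_c^\infty((-1,1))$ has integral
zero. An untrapped geodesic which meets $\{|r|<1\}$ crosses this flat region
exactly once, with $\dot r\neq0$ and $\dot y$ constant. Hence $I_mf=0$. A
potential tensor has integral zero over every closed geodesic, while the integral
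of $f$ over a $y_1$-circle in $\{r=r_0\}$, $|r_0|<1$, is $a(r_0)$. So $f$ is
potential only if $a=0$.
\end{proof}

\end{document}
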